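\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sl}{\underline{S}}

\title{Optimal assignment without money:\\ information acquisition and bets on priority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How should school seats be assigned without money when applicants know the common values of schools but must pay to learn their idiosyncratic values? I allow any number of schools, any quotas and any finite learning technology. I modify random serial dictatorship by letting each applicant take fair bets on her priority score while she learns. Every equilibrium of this mechanism attains the highest surplus that any mechanism can guarantee across common values. When common values are dispersed, it is also nearly optimal market by market, even against mechanisms that subsidize or mandate learning. In symmetric markets it does at least as well as a planner who collects just under one half of the gains from information, and this fraction is sharp. Random serial dictatorship and Immediate Acceptance guarantee no surplus.

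\textit{JEL classification:} D47, D82, D83

\textit{Keywords: School choice, information acquisition, pseudo-market, robust mechanism design}
\end{abstract}

\newpage

A family will not spend its weekends visiting schools unless what it finds can change where the child goes. It stays home if only one school is within reach. It also stays home if nothing it could find would overturn the public ranking. The assignment mechanism thus determines how much information there is to elicit.

\citet{Artemov} shows, in stylized markets, that Random Serial Dictatorship (RSD) induces too little learning, and proposes disclosure, subsidies and redesigned priorities as remedies. This leaves open which mechanism a district should use. With money the answer is known: Vickrey--Clarke--Groves payments give efficient incentives to learn private values \citep{BV}. Without money, the district faces a multidimensional screening problem with hidden actions, and it must also decide what to tell applicants and when.

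I show that a small change to RSD solves this problem in two precise senses. Every applicant starts with a priority score of 1. At any moment, whether before, between or after her investigations, she may take a fair bet on the score. Applicants then choose schools in the order of their final scores. I call this mechanism \emph{Serial Dictatorship with Bets} (SDB). Its rules use no information about preferences or learning costs.

An applicant's utility from a school is a common value plus an idiosyncratic value. I measure performance by \emph{surplus}: welfare, net of learning costs, in excess of that of a blind lottery. The results are as follows.
\begin{enumerate}
\item \emph{SDB has exactly the best guarantee.} For given quotas and learning technology there is a number $G$ such that every equilibrium of SDB has surplus at least $G$, whatever the common values. No mechanism guarantees more, even if it is dynamic, is tailored to the common values and the technology, and can subsidize or mandate learning (Theorem~\ref{th:maxmin}).
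\item \emph{SDB is nearly optimal in each market with strong common preferences.} Let $\sigma$ be the range of idiosyncratic values and $D$ the mean absolute deviation of common values. No mechanism beats any equilibrium of SDB by more than $7\sigma\sqrt{\sigma/D}$, regardless of the number of schools and the technology (Theorem~\ref{th:near}).
\item \emph{The guarantee is substantial.} In symmetric markets, $G$ is at least the first-best surplus with the gains from information discounted by a factor that tends to $1/2$. This factor cannot be improved. If many schools are inspected one at a time, $G$ approaches the first best (Theorems~\ref{th:half} and~\ref{th:search}). RSD, under any disclosure policy, and Immediate Acceptance (IA) guarantee no surplus (Theorem~\ref{th:zero}).
\end{enumerate}
The bounds for SDB hold, up to a vanishing error, in every Nash equilibrium of a large finite market (Theorem~\ref{th:finite}).

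The reason is that common value works like money. Its total is fixed by the quotas, and everybody wants more of it. In any mechanism, the common value an applicant can still secure behaves like an account balance. It moves as a fair bet when the mechanism gives her news, and her own messages can only lower it. When common values are large, she lets almost none of it go. Every mechanism is then close to a betting scheme, usually one that forbids most bets. SDB permits all of them. When common values are small, cutoffs need not resemble common values, but applicants in SDB do at least as well as the best mechanism for a market whose large common values are proportional to those cutoffs.

Earlier work on learning in assignment problems compares given mechanisms or optimizes within a class. \citet{Bade} singles out serial dictatorship among strategy-proof, non-bossy rules. \citet{ChenHe} compare IA with Deferred Acceptance. \citet{Noda} and \citet{ArtemovPan} show that full disclosure in RSD need not be optimal. \citet{ILLL} study the discovery of cutoffs in stable matching. \citet[Section~7.2]{KWW} coordinate search with descending prices and leave the case without transfers for future research.

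If there is nothing to learn, SDB reduces to the pseudo-market of \citet{HZ}. Conditions under which the pseudo-market maximizes utilitarian welfare are given by \citet{Miralles}, \citet{HM} and, for any number of goods, \citet{Tokarski}; see also \citet{AshlagiShi}. It does not always do so \citep{OSY,Tokarski}. These papers take information as given. The first two results above place no regularity condition on idiosyncratic values and, as far as I know, are new even without learning. That ordinal mechanisms perform poorly when rankings coincide is the insight of \citet{ACY}.

Several ideas are borrowed. The closest in spirit is \citet{Frankel}, who shows that budgets and quotas can be max-min optimal for delegating decisions to an agent with an unknown bias. His mechanisms make behavior independent of the bias. Here behavior depends on the common values, and market clearing finds the weights in the budget. Contests in which players choose fair gambles appear in \citet{Myerson} and \citet{SeelStrack}. The account balance is a form of promised utility \citep{TW}. Bounding all equilibria through a deviation is standard in work on the price of anarchy \citep{ST}, and has recently been applied to artificial currency by \citet{CLW}.

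Section~\ref{sec:ex} gives an example, Section~\ref{sec:setup} the model and Section~\ref{sec:eq} the mechanism. Section~\ref{sec:opt} contains the two main theorems. Section~\ref{sec:size} evaluates the guarantee, and Section~\ref{sec:IA} turns to RSD and IA. Section~\ref{sec:disc} covers finite markets and limitations, and Section~\ref{sec:concl} concludes. Proofs are in the Appendix.

\section{An example}\label{sec:ex}

\begin{example}\label{ex:1}
Schools $A$ and $B$ can each seat $1/6$ of the applicants; the rest go to $C$. Utilities are $8$ from $A$ and $0$ from $C$. The utility from $B$ is $6$ or $2$ with equal probability. Half of the applicants can learn it at cost $3/4$, and the others cannot learn it.

In RSD everyone ranks the schools $ABC$ whatever she learns. Nobody learns, even if lottery numbers are disclosed, and welfare is $2$.

Consider next a pseudo-market with budget $1$ and prices $4$ for $A$ and $2$ for $B$. An uninformed applicant is indifferent between a $1/4$ chance of $A$ and a $1/2$ chance of $B$. An informed one takes the latter after good news and gains $1$. Information is worth $1/2$, so again nobody learns.

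Now let $4$ and $2$ be the scores needed for $A$ and $B$, and allow bets. An applicant who is able to learn first bets double or nothing. If she wins, she learns. After good news she takes $B$; after bad news she bets again, aiming for $A$. Information is worth $1$ to a winner, so this plan gains $1/8$ in expectation. It is optimal: learning with score $y$ gains at most $\min\{y/2,1\}-3/4\le y/8$, and the expected score is $1$. These applicants take $1/16$ of a unit of seats at $A$ and $1/8$ at $B$. The remaining seats cost $4\cdot\frac5{48}+2\cdot\frac1{24}=\frac12$, exactly the total score of the other applicants, who are indifferent about how to spend it. The market clears and welfare is $2+1/16$.
\end{example}

Both bets matter. The first ensures that those who pay for information can use it. The second compensates them for giving up a seat that does not suit them. If the common values $8,4,0$ are scaled up, this equilibrium survives. Theorem~\ref{th:near} then shows that, in the limit, no mechanism has a surplus above $1/16$.

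\section{Setup}\label{sec:setup}

There is a unit mass of applicants and there are $N\ge2$ schools with quotas $q_1,\dots,q_N>0$. School $0$ is an outside option that can take everyone, and $q_0=1-\sum_{s\ge1}q_s\ge0$. Vectors are indexed by $0,\dots,N$. An applicant assigned to $s$ gets $v_s+\epsilon_s$, less her learning costs. Applicants know the vector of common values
\[
v\in\V=\{v\in\mathbb R_+^{N+1}:v_0=0\}.
\]

\emph{Learning.} An applicant's private information is a \emph{state} $h$ in a finite forest. Her initial state, or type, is a randomly drawn root. In each state she has finitely many learning actions, possibly none. Each action has a nonnegative cost and moves her to a random successor state. All draws are independent across applicants. In state $h$, her expected idiosyncratic value of $s$ is $\epsilon_s(h)$. Learning preserves its conditional expectation, and its population mean is zero. Fix $\sigma>0$ such that any two of the numbers $\epsilon_s(h)$ differ by at most $\sigma$. In particular, $|\epsilon_s(h)|\le\sigma$.

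The quotas and the learning technology make up the \emph{environment}. It may feature private costs and priors, correlation across schools, noisy signals and sequential search. The model of \citet{Artemov}, with finitely many costs and shocks, is a special case.

\emph{Mechanisms.} Fix a mechanism without transfers and the strategies of the other applicants. An applicant then faces a tree. At a decision node she sends a message. At a chance node she receives one of finitely many replies. At a leaf she is assigned a school. Given the node, the reply is independent of her private states, because it depends only on her messages, on the other applicants and on the district's lotteries. Events she does not observe are folded into later chance nodes. If the mechanism gives applicants different roles, an initial chance node selects hers.

A \emph{plan} tells every type, after every history, whether to take a learning action or to proceed in the tree, and which message to send. It may randomize over finitely many options and ends in boundedly many steps. Its \emph{outcome} is a pair $(x,w)$. Here $x_s$ is the probability of being assigned to $s$, and $w$ is the expected idiosyncratic value of the assigned school less the expected learning cost. The outcome is \emph{feasible} if $x_s\le q_s$ for all $s\ge1$. Welfare is $v\cdot x+w$, and a blind lottery gives $v\cdot q$. The \emph{surplus} is therefore
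\[
v\cdot(x-q)+w .
\]

Let $\bar z$ be the supremum of the expected common value that an applicant can obtain in the tree. By never learning she can get a payoff arbitrarily close to $\bar z$, on average over types. Since $w\le\sigma$, an optimal plan satisfies
\begin{equation}\label{eq:ic}
v\cdot x\ge\bar z-\sigma .
\end{equation}
The same holds if the district refunds part or all of the learning costs, or orders applicants to learn at the outset, because they remain free to ignore what they find. Inequality \eqref{eq:ic} is the only incentive constraint I impose on competing mechanisms.

\begin{definition}
$S^*(v)$ is the supremum of the surplus over all trees and all plans whose outcomes are feasible and satisfy \eqref{eq:ic}.
\end{definition}

Thus $S^*(v)$ bounds the best equilibrium of the best mechanism for a district that knows $v$ and the environment, and can subsidize or mandate learning.

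\section{Equilibria in Serial Dictatorship with Bets}\label{sec:eq}

A \emph{fair bet} replaces a score $y\ge0$ with a nonnegative random score that has finite support and mean $y$. As in \citet{AL}, applicants take cutoffs $p\in\V$ as given. An applicant may alternate fair bets and learning actions in any order. She ends by picking a school $s$ whose cutoff $p_s$ does not exceed her score.

Let $\Out(p,y)$ be the set of outcomes of such plans when every type starts with score $y$. This set grows with $y$ and is unchanged when $p$ and $y$ are multiplied by the same positive number. The score is a martingale, so every outcome in it has $p\cdot x\le y$. Conversely, a single bet delivers any lottery $x$ with $p\cdot x\le y$. Let
\[
U(v,p)=\max\{v\cdot x+w:(x,w)\in\Out(p,1)\}.
\]

\begin{definition}
An \emph{equilibrium} of SDB consists of cutoffs $p\in\V$ and an outcome $(x,w)\in\Out(p,1)$ attaining $U(v,p)$ such that, for all $s\ge1$, $x_s\le q_s$, with equality if $p_s>0$.
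\end{definition}

The equilibrium assignment is that of a serial dictatorship ordered by final scores. When an applicant's turn comes, the schools with cutoffs above her score are full, and she takes her favorite among the rest.

\begin{theorem}\label{th:exist}
SDB has an equilibrium for every environment and every $v\in\V$.
\end{theorem}

In any equilibrium $p\cdot q=p\cdot x\le1$. Define
\[
\Sl(v)=\inf\{U(v,p):p\in\V,\ p\cdot q\le1\}-v\cdot q .
\]
The surplus of every equilibrium of SDB then lies between $\Sl(v)$ and $S^*(v)$. This lets me evaluate the mechanism without solving for its cutoffs.

\section{Optimal information acquisition without money}\label{sec:opt}

For $p\in\V$, let
\begin{equation}\label{eq:W}
W(p)=\max\{w:(q,w)\in\Out(p,\,p\cdot q)\},\qquad G=\inf_{p\in\V}W(p).
\end{equation}
The problem defining $W(p)$ has no incentive constraints. A planner observes all types and signals, directs learning and fills all seats. The planner's only restriction is that an applicant's type and signals never change the expected cutoff of the school she will receive. The blind lottery shows that $W(p)\ge0$. The number $G$ depends only on the environment.

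\begin{theorem}\label{th:maxmin}
In every environment,
\[
\inf_{v\in\V}\Sl(v)=\inf_{v\in\V}S^*(v)=G .
\]
That is, every equilibrium of SDB has surplus at least $G$ for every $v$, and no mechanism guarantees more, even if it may depend on $v$.
\end{theorem}

For the lower bound, note that at any equilibrium cutoffs $p$ an applicant can afford the plan attaining $W(p)$. That plan assigns schools with probabilities $q$, so its common value is $v\cdot q$ whatever $v$ is. For the upper bound, I show that every mechanism can be reproduced by betting at cutoffs $v$ from a score of $v\cdot q+\sigma$. When $v$ is large, the extra $\sigma$ is negligible.

A worst-case criterion can favor mechanisms that do well only in the worst case. The next theorem compares SDB with the best mechanism in each market separately. Let
\[
D(v)=\sum_{s=0}^Nq_s\,|v_s-v\cdot q| .
\]

\begin{theorem}\label{th:near}
In every environment and for every $v\in\V$ with $D(v)>0$,
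\[
S^*(v)-\Sl(v)\le7\sigma\sqrt{\sigma/D(v)} .
\]
If, in addition, $v_s>0$ for all $s\ge1$, then $S^*(Lv)$ and $\Sl(Lv)$ both converge to $W(v)$ as $L\to\infty$.
\end{theorem}

When common preferences are strong, \eqref{eq:W} therefore gives the value of the district's problem, and applicants attain it on their own. In particular, little is gained by correcting their learning decisions in SDB. Because the bound does not depend on $N$, it also covers markets with many schools, where $D(v)$ can be large although applicants disagree about similarly ranked schools.

The difficulty in the proof is that the cutoffs are close to an affine function of $v$ only on average. The cutoff of a small school may be far from it. An applicant who imitates a rival mechanism may also hold more score than she can use, and wasting it would cost as much as the entire surplus. I let her imitate the rival with slightly smaller bets and quit when her score leaves a certain interval. What she saves by shrinking the bets pays for quitting.

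\section{The size of the guarantee}\label{sec:size}

Call an environment \emph{symmetric} if $q_s=1/N$ for $s\ge1$, $\epsilon_0\equiv0$, and the type distribution and learning technology are unchanged when schools $1,\dots,N$ are relabeled. Common values remain arbitrary. For $\rho\in[0,1]$, let
\[
F(\rho)=\max E\Big[\rho\max_{s\ge1}\epsilon_s(h)-\text{learning cost}\Big],
\]
where the maximum is over learning strategies and $h$ is the final state. By symmetry, $F(1)$ is the first-best surplus among assignments that fill all seats. Let
\[
\rho_N=\frac{N-2}{2N-2}\quad\text{for even }N,\qquad \rho_N=\frac{N-1}{2N}\quad\text{for odd }N .
\]

\begin{theorem}\label{th:half}
In every symmetric environment, $G\ge F(\rho_N)$.
\end{theorem}

If information is free, SDB thus obtains a fraction $\rho_N$ of the first-best surplus. Together with Theorem~\ref{th:maxmin}, the next example shows that no mechanism guarantees a larger fraction.

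\begin{example}\label{ex:tight}
One uniformly drawn school fits the applicant. Its idiosyncratic value is $1-1/N$, and that of every other school is $-1/N$. She can find out which school fits at a privately known cost $c$. Hence $F(\rho)=E[(\rho(1-1/N)-c)^+]$.

Let $p_s=1$ for $k=\lfloor N/2\rfloor$ schools and $p_s=0$ for the others. In a plan attaining $W(p)$, the expected cutoff of the assigned school equals the initial score, so the final score always equals that cutoff. An applicant who learns with score $y$ therefore ends at one of the $k$ schools with probability $y$, whatever she learns. She gets the school that fits with probability at most $[yk+(1-y)(N-k)]/N$.

For even $N$ this probability is $1/2$, so learning gains at most $1/2-1/N=\rho_N(1-1/N)$. Thus $G=F(\rho_N)$ for every distribution of $c$. For odd $N$, let $c=0$, so that everyone may be assumed to learn. The mean of $y$ is then $k/N$, and the gain is at most $[k^2+(N-k)^2]/N^2-1/N=\rho_N(1-1/N)$. Again $G=F(\rho_N)$.
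\end{example}

The loss in this example arises because the one school that fits has no substitute. It vanishes in a standard model of search. Suppose that, given the applicant's type, the idiosyncratic values of schools are i.i.d.\ with mean zero. Each is revealed by a separate inspection, whose cost depends only on her type. Hold the type distribution fixed as $N$ varies. Let $F_k$ be the expected net idiosyncratic value of searching optimally among $k$ schools and taking one of them. The first best is $F_N$.

\begin{theorem}\label{th:search}
In this symmetric environment, $G\ge F_k-7\sigma k/N$ for every $k\le N/5$. Consequently, $F_N-G\to0$ as $N\to\infty$.
\end{theorem}

With many schools, SDB thus achieves asymptotically efficient search and assignment, uniformly over common values.

\section{Random Serial Dictatorship and Immediate Acceptance}\label{sec:IA}

In RSD, applicants choose in the order of a uniform lottery. In IA, each unassigned applicant applies in round $s$ to the $s$th school on her list, and schools accept permanently in the order of a single undisclosed lottery.

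\begin{theorem}\label{th:zero}
In every environment there is $v\in\V$ at which no equilibrium of IA has positive surplus, and neither does any equilibrium of RSD, whatever is disclosed about the lottery. This remains true if learning is subsidized.
\end{theorem}

When the gaps between common values are wide enough, both mechanisms lead everyone to submit the public ranking. An applicant who gives up a better-ranked school receives too little in return, so she would not use information even if it were free. Disclosure and subsidies cannot help with this. In SDB she keeps her score and can stake it on another school.

\section{Discussion}\label{sec:disc}

\subsection{Finite markets}

SDB can be run without computing cutoffs. Suppose there are $n$ applicants and school $s$ has $nq_s$ seats, an integer. Each applicant privately learns and bets, with scores confined to $[0,n]$, and then submits a ranked list. Applicants are served in decreasing order of $y_i+\xi_i/n$. Here $y_i$ is the final score, and the tie-breakers $\xi_i$ are independent and uniform on $[0,1]$.

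\begin{theorem}\label{th:finite}
This game has a mixed Nash equilibrium. In every Nash equilibrium, each applicant's ex-ante payoff is at least
\[
v\cdot q+\Sl(v)-C\sqrt{(\ln n)/n},
\]
where $C$ depends only on $q$, $v$ and $\sigma$.
\end{theorem}

A mechanism for $n$ applicants also presents each of them with a tree, so its surplus per applicant is at most $S^*(v)$. The comparisons in Theorems~\ref{th:maxmin} and~\ref{th:near} therefore carry over, with the error above.

\subsection{Limitations}

I do not claim that SDB is exactly optimal at a given $v$, nor that the rate in Theorem~\ref{th:near} is the best possible. When common values are close together, a district that knows the environment may do better by screening on the intensity of preferences. The model also has no school-specific priorities or observable types, and its applicants maximize expected utility. The experiment of \citet{ArtemovPan} suggests that how well families understand the bets would matter in practice.

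\section{Conclusion}\label{sec:concl}

Strong common preferences discourage learning in ordinal mechanisms, but they also give the district something with which to pay applicants. Fair bets on priority put this to use. They turn serial dictatorship into a mechanism that has the best possible guarantee under every finite learning technology, and that is nearly optimal whenever common values are widely dispersed.

\begin{thebibliography}{99}\small
\bibitem[Abdulkadiro\u{g}lu et al.(2011)]{ACY} Abdulkadiro\u{g}lu, A., Y.-K. Che and Y. Yasuda (2011): ``Resolving conflicting preferences in school choice: the `Boston mechanism' reconsidered,'' \emph{American Economic Review}, 101, 399--410.
\bibitem[Artemov(2021)]{Artemov} Artemov, G. (2021): ``Assignment mechanisms: common preferences and information acquisition,'' \emph{Journal of Economic Theory}, 198, 105370.
\bibitem[Artemov and Pan(2026)]{ArtemovPan} Artemov, G. and S. Pan (2026): ``Priority transparency, admission chances, and information acquisition in school choice,'' arXiv:2608.20698.
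\bibitem[Ashlagi and Shi(2016)]{AshlagiShi} Ashlagi, I. and P. Shi (2016): ``Optimal allocation without money: an engineering approach,'' \emph{Management Science}, 62, 1078--1097.
\bibitem[Azevedo and Leshno(2016)]{AL} Azevedo, E. and J. Leshno (2016): ``A supply and demand framework for two-sided matching markets,'' \emph{Journal of Political Economy}, 124, 1235--1268.
\bibitem[Bade(2015)]{Bade} Bade, S. (2015): ``Serial dictatorship: the unique optimal allocation rule when information is endogenous,'' \emph{Theoretical Economics}, 10, 385--410.
\bibitem[Bergemann and V\"alim\"aki(2002)]{BV} Bergemann, D. and J. V\"alim\"aki (2002): ``Information acquisition and efficient mechanism design,'' \emph{Econometrica}, 70, 1007--1033.
\bibitem[Cai et al.(2026)]{CLW} Cai, Y., Y. Li and J. Wu (2026): ``Artificial currency and separate selling: a constant approximation for consumer surplus,'' arXiv:2611.14509.
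\bibitem[Chen and He(2022)]{ChenHe} Chen, Y. and Y. He (2022): ``Information acquisition and provision in school choice: a theoretical investigation,'' \emph{Economic Theory}, 74, 293--327.
\bibitem[Frankel(2014)]{Frankel} Frankel, A. (2014): ``Aligned delegation,'' \emph{American Economic Review}, 104, 66--83.
\bibitem[Glicksberg(1952)]{Glicksberg} Glicksberg, I. (1952): ``A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points,'' \emph{Proceedings of the American Mathematical Society}, 3, 170--174.
\bibitem[Hafalir and Miralles(2015)]{HM} Hafalir, I. and A. Miralles (2015): ``Welfare-maximizing assignment of agents to hierarchical positions,'' \emph{Journal of Mathematical Economics}, 61, 253--270.
\bibitem[Hylland and Zeckhauser(1979)]{HZ} Hylland, A. and R. Zeckhauser (1979): ``The efficient allocation of individuals to positions,'' \emph{Journal of Political Economy}, 87, 293--314.
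\bibitem[Immorlica et al.(2020)]{ILLL} Immorlica, N., J. Leshno, I. Lo and B. Lucier (2020): ``Information acquisition in matching markets: the role of price discovery,'' working paper.
\bibitem[Kleinberg et al.(2016)]{KWW} Kleinberg, R., B. Waggoner and E. G. Weyl (2016): ``Descending price optimally coordinates search,'' arXiv:1603.07682.
\bibitem[McDiarmid(1989)]{McDiarmid} McDiarmid, C. (1989): ``On the method of bounded differences,'' in \emph{Surveys in Combinatorics}, Cambridge University Press, 148--188.
\bibitem[Miralles(2012)]{Miralles} Miralles, A. (2012): ``Cardinal Bayesian allocation mechanisms without transfers,'' \emph{Journal of Economic Theory}, 147, 179--206.
\bibitem[Myerson(1993)]{Myerson} Myerson, R. (1993): ``Incentives to cultivate favored minorities under alternative electoral systems,'' \emph{American Political Science Review}, 87, 856--869.
\bibitem[Noda(2022)]{Noda} Noda, S. (2022): ``Strategic experimentation with random serial dictatorship,'' \emph{Games and Economic Behavior}, 133, 115--125.
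\bibitem[Ortoleva et al.(2021)]{OSY} Ortoleva, P., E. Safonov and L. Yariv (2021): ``Who cares more? Allocation with diverse preference intensities,'' arXiv:2108.12025.
\bibitem[Seel and Strack(2013)]{SeelStrack} Seel, C. and P. Strack (2013): ``Gambling in contests,'' \emph{Journal of Economic Theory}, 148, 2033--2048.
\bibitem[Syrgkanis and Tardos(2013)]{ST} Syrgkanis, V. and \'E. Tardos (2013): ``Composable and efficient mechanisms,'' \emph{Proceedings of STOC}, 211--220.
\bibitem[Thomas and Worrall(1990)]{TW} Thomas, J. and T. Worrall (1990): ``Income fluctuation and asymmetric information: an example of a repeated principal-agent problem,'' \emph{Journal of Economic Theory}, 51, 367--390.
\bibitem[Tokarski(2026)]{Tokarski} Tokarski, F. (2026): ``Targeting without transfers,'' arXiv:2602.00487.
\end{thebibliography}

\clearpage
\appendix
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
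\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix: omitted proofs}

\subsection{Proofs from Section~\ref{sec:eq}}

All outcomes lie in a bounded set, because the forest of states is finite. The next claim therefore implies that the maxima defining $U$ and $W$ are attained.

\begin{claim}\label{cl:closed}
Each $\Out(p,y)$ is convex, and the correspondence $(p,y)\mapsto\Out(p,y)$ has a closed graph.
\end{claim}

\begin{proof}
Let $\Out_h(p,y)$ be the analogous set for an applicant who starts in state $h$. I prove the claim for $\Out_h$ by backward induction on $h$. Averaging over types then gives the claim for $\Out$.

A score above $\max_sp_s$ can be lowered to $\max_sp_s$ without changing the attainable outcomes: all schools remain affordable, and private randomization can replace further bets. Let $B_h(p)$ be the set of triples $(y,x,w)$, with $y\le\max_sp_s$, such that $(x,w)$ is attained from state $h$ and score $y$ by a plan that begins by picking a school or taking a learning action. A learning action yields a fixed weighted average of the sets $\Out_{h'}(p,y)$ over the successors $h'$, shifted by its cost. There are finitely many first moves, so $B_h$ has a closed graph by the induction hypothesis and boundedness.

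A general plan makes some bets and randomizations before its first such move. Hence $(x,w)\in\Out_h(p,y)$ if and only if $(y',x,w)$ lies in the convex hull of $B_h(p)$ for some $y'\le y$. This gives convexity. Closedness follows from Carath\'eodory's theorem and boundedness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
Suppose $|p_s'-p_s|\le\delta$ for all $s$. Keeping $\delta$ in reserve shows that $\Out(p,1)\subseteq\Out(p',1+\delta)$. An applicant can reach score $1+\delta$ with probability $1/(1+\delta)$ and otherwise take the outside option, whose mean value is zero. So $U(v,p')\ge U(v,p)/(1+\delta)$. The same holds with $p$ and $p'$ exchanged, so $U(v,\cdot)$ is continuous. By Claim~\ref{cl:closed}, the set $X(p)$ of distributions $x$ in optimal outcomes is nonempty and convex, and $X$ has a closed graph.

Restrict each $p_s$, $s\ge1$, to $[0,2/q_s]$. Map $(p,x)$ to $\{p'\}\times X(p)$, where $p'_s$ is the point of $[0,2/q_s]$ nearest to $p_s+x_s-q_s$. Kakutani's theorem gives a fixed point. There, $p_s>0$ implies $x_s\ge q_s$, and $p_s<2/q_s$ implies $x_s\le q_s$. Finally, $p_s=2/q_s$ is impossible, since it would give $p\cdot x\ge2$.
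\end{proof}

\subsection{Proofs from Section~\ref{sec:opt}}

\begin{claim}\label{cl:rep}
If the outcome $(x,w)$ of a plan in some tree satisfies \eqref{eq:ic}, then $(x,w)\in\Out(v,\,v\cdot x+\sigma)$.
\end{claim}

\begin{proof}
For each node $a$ reached by the plan, let $z(a)\ge0$ be the supremum of the expected common value obtainable from $a$. At the root $z=\bar z$, and at a leaf with school $s$, $z=v_s$. At a chance node, $z$ is the expectation of $z$ over its children. At a decision node, $z$ is at least its value at any child.

An applicant facing cutoffs $v$ with initial score $\bar z$ simulates the tree. She takes the learning actions of the plan and records the messages it would send. At a chance node $a$, she takes the bet that adds $z(a')-z(a)$ to her score with the probability of child $a'$, and moves to that child. This bet is fair. By induction, her score is never below the value of $z$ at her current node. It is therefore nonnegative, and she can afford the school at the leaf. So $(x,w)\in\Out(v,\bar z)$, and $\bar z\le v\cdot x+\sigma$.
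\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:maxmin}]
If $p\cdot q\le1$, then $(q,W(p))\in\Out(p,1)$, so $U(v,p)\ge v\cdot q+W(p)$. Together with Theorem~\ref{th:exist}, this gives $0\le G\le\Sl(v)\le S^*(v)$ for all $v$.

Conversely, fix $p\in\V$ and let $v^k=kp+\sqrt k\,(0,1,\dots,1)$. Choose outcomes $(x^k,w^k)$, allowed in the definition of $S^*(v^k)$, with surplus at least $S^*(v^k)-1/k\ge-1$. Then
\[
\sum_{s\ge1}v^k_s(q_s-x^k_s)\le\sigma+1 .
\]
Each term is nonnegative and $v^k_s\to\infty$, so $x^k\to q$. By Claim~\ref{cl:rep} and rescaling,
\[
(x^k,w^k)\in\Out\big(v^k/k,\ (v^k\cdot q+\sigma)/k\big).
\]
The arguments converge to $(p,p\cdot q)$. By Claim~\ref{cl:closed}, every limit point of $w^k$ is at most $W(p)$. The surplus is at most $w^k$, so
\begin{equation}\label{eq:limsup}
\limsup_{k\to\infty}S^*(v^k)\le W(p).
\end{equation}
As $p$ is arbitrary, $\inf_vS^*(v)\le G$. For later use, note that if $p_s>0$ for all $s\ge1$, the same argument proves \eqref{eq:limsup} for $v^k=L_kp$ with any $L_k\to\infty$.
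\end{proof}

Theorem~\ref{th:near} rests on the following claim.

\begin{claim}\label{cl:reprice}
Let $D=D(v)>0$ and let $(x,w)\in\Out(v,\,v\cdot x+\sigma)$ be feasible. For every $p\in\V$ with $p\cdot q\le1$,
\[
U(v,p)\ge v\cdot x+w-7\sigma\sqrt{\sigma/D}.
\]
\end{claim}

\begin{proof}
Let $r=\sqrt{\sigma/D}$. The lottery $q$ is affordable, so $U(v,p)\ge v\cdot q\ge v\cdot x+w-\sigma$. I may therefore assume that $r<1/7$ and that $U(v,p)<v\cdot x+w$.

\emph{Step 1: scores in units of common value.} Let $\varphi(y)$ be the maximum of $v\cdot x'$ over lotteries $x'$ with $p\cdot x'\le y$. Say that an applicant \emph{cashes out} if she stops learning and takes this lottery. The function $\varphi$ is concave, nondecreasing, piecewise linear and eventually constant. Let $b=\varphi(1)$ and $\beta=b-v\cdot x$. Since $v\cdot x\le v\cdot q\le b\le U(v,p)<v\cdot x+\sigma$,
\[
0\le b-v\cdot q\le\beta\le\sigma .
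\]
Let $\alpha$ be the right derivative of $\varphi$ at $1$. If $\alpha=0$, then $b=\max_sv_s$ and $D=2\sum_sq_s(v_s-v\cdot q)^+\le2\sigma$, contradicting $r<1/7$. So $\alpha>0$.

Measure a score $y$ by $t=\alpha(y-1)\ge-\alpha$. Fair bets remain fair, the initial score is $0$, and the cutoffs are $P_s=\alpha(p_s-1)$. Define
\[
\psi(t)=b+t-\varphi(1+t/\alpha),\qquad g_s=b+P_s-v_s .
\]
Cashing out at $t$ yields expected common value $b+t-\psi(t)$. The function $\psi$ is convex and nonnegative, vanishes at $0$, and eventually has slope $1$. Also, $g_s\ge\psi(P_s)\ge0$. Since $p\cdot x\le p\cdot q\le1$,
\begin{equation}\label{eq:g}
g\cdot x\le\beta,\qquad g\cdot q\le\sigma .
\end{equation}

\emph{Step 2: $\psi$ is nearly flat on a long interval.} Let $t_+$ minimize $\psi(t)-rt$ and let $t_-$ minimize $\psi(t)+rt$, both over $t\ge-\alpha$. Then $t_-\le0\le t_+$. Define $\hat\psi$ on $\mathbb R$ to equal $\psi$ on $[t_-,t_+]$ and to continue linearly with slope $r$ to the right and $-r$ to the left. It is convex, nonnegative and $r$-Lipschitz, and $\hat\psi\le\psi$ on $[-\alpha,\infty)$. In particular $\hat\psi(P_s)\le g_s$, and hence
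\[
P_s^+\le t_++g_s/r,\qquad(-P_s)^+\le-t_-+g_s/r .
\]
From $v_s-v\cdot q=P_s-g_s+(b-v\cdot q)$, I obtain
\[
(v_s-v\cdot q)^+\le P_s^++\sigma,\qquad(v\cdot q-v_s)^+\le(-P_s)^++g_s .
\]
Both left-hand sides have mean $D/2$ under $q$. Using \eqref{eq:g},
\[
\min\{t_+,-t_-\}\ge D/2-\sigma/r-\sigma=D\,(1/2-r-r^2)\ge D/3 .
\]
Set $\eta=3r<1$, so that
\begin{equation}\label{eq:eta}
\sigma=r\eta D/3 .
\end{equation}

\emph{Step 3: the plan to be imitated.} Take a plan attaining $(x,w)$ at cutoffs $v$. Let $Y$ be its score, with $Y_0=v\cdot x+\sigma$, and let $M=Y-Y_0$. Let $T$ be the time at which it ends and $s$ the school it picks. Define
\[
e=M_T-P_s=(Y_T-v_s)-g_s-(\sigma-\beta).
\]
The three terms $Y_T-v_s$, $g_s$ and $\sigma-\beta$ are nonnegative. Their means are $\sigma$, at most $\beta$, and $\sigma-\beta$. Together with the Lipschitz property of $\hat\psi$, this gives
\begin{equation}\label{eq:e}
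E|e|\le2\sigma,\qquad\hat\psi(M_T)\le g_s+r|e| .
\end{equation}

I may assume that $M$ never jumps over an endpoint of $I=[t_-/(1-\eta),\,t_+/(1-\eta)]$ from the interior of $I$. Indeed, every fair bet is a mixture of fair bets with at most two outcomes. A bet with outcomes $m_1<m_2$ can be split into a fair bet on the two endpoints of $[m_1,m_2]\cap I$, followed by a fair bet on $\{m_1,m_2\}$. This leaves the probabilities of $m_1$ and $m_2$ unchanged.

\emph{Step 4: the deviation.} An applicant facing cutoffs $p$ simulates this plan. She takes its learning actions and scales its bets so that her own score is $t=(1-\eta)M$. She stops at the first time $\tau$ at which $M$ reaches an endpoint of $I$ or the plan ends. Until then $t\ge t_-\ge-\alpha$, so her bets are allowed. At $\tau$ she acts as follows.
\begin{itemize}
\item[(a)] If $M_\tau$ is an endpoint of $I$, she cashes out.
\item[(b)] Otherwise $\tau=T$, and she knows $s$ and $e$. If $|e|\le\eta D/3$, she makes one more bet. With probability $1-\eta$ her score becomes $P_s$ and she picks $s$. With probability $\eta$ it becomes $t'=(1-\eta)e/\eta$ and she cashes out. This bet is fair, and $t'\in[t_-,t_+]$ by Step 2.
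\item[(c)] In the remaining case, where $|e|>\eta D/3$, she cashes out.
\end{itemize}
If she is assigned to $s'$, define her \emph{loss} as $b+(1-\eta)M_\tau-v_{s'}$, plus $\sigma$ if she has cashed out. Compare her with the simulated plan, run to its end. She pays no more for learning. Her idiosyncratic value is the same unless she cashes out, in which case it is lower by at most $\sigma$. Since $EM_\tau=0$,
\begin{equation}\label{eq:loss}
U(v,p)\ge b+w-E[\text{loss}].
\end{equation}

\emph{Step 5: the expected loss.} Condition on the history at $\tau$. In case (a), $M_\tau$ lies beyond the corresponding $t_\pm$ by at least $\eta D/3$. By \eqref{eq:eta}, Jensen's inequality and \eqref{eq:e}, the expected loss is
\[
\psi(t_\pm)+\sigma\le\hat\psi(M_\tau)\le E[\hat\psi(M_T)\mid\text{history}]\le E[g_s+r|e|\mid\text{history}].
\]
In case (b), $\psi(t')\le r|t'|$, so the expected loss is
\[
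(1-\eta)g_s+\eta\big(\psi(t')+\sigma\big)\le g_s+r|e|+\eta\sigma .
\]
In case (c), $\sigma\le r|e|$ by \eqref{eq:eta}, so the expected loss is
\[
\hat\psi\big((1-\eta)M_T\big)+\sigma\le\hat\psi(M_T)+r|e|\le g_s+2r|e| .
\]
Combining the cases with \eqref{eq:g} and \eqref{eq:e},
\[
E[\text{loss}]\le g\cdot x+2rE|e|+\eta\sigma\le\beta+7r\sigma .
\]
As $b-\beta=v\cdot x$, the claim follows from \eqref{eq:loss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:near}]
The inequality follows from Claims~\ref{cl:rep} and~\ref{cl:reprice}. For the limit, rescaling gives $(q,W(v))\in\Out(Lv,\,Lv\cdot q+\sigma)$. Since $D(Lv)\to\infty$, Claim~\ref{cl:reprice} yields $\liminf_L\Sl(Lv)\ge W(v)$. The remark after \eqref{eq:limsup} yields $\limsup_LS^*(Lv)\le W(v)$.
\end{proof}

\subsection{Proofs from Section~\ref{sec:size}}

\begin{claim}\label{cl:matrix}
For every $p\in\mathbb R^N$ with average $\bar p$, there is a doubly stochastic matrix $Q$ such that every coordinate of $Qp$ equals $\bar p$ and $(\operatorname{tr}Q-1)/(N-1)\ge\rho_N$.
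\end{claim}

\begin{proof}
Call $s$ dear if $p_s\ge\bar p$ and cheap otherwise, and let $k$ schools be dear. Write $(1,\dots,1)$ as a sum of nonzero nonnegative vectors $\mu^j$, each supported on at most one dear and one cheap school, with $\sum_s\mu^j_s(p_s-\bar p)=0$. To do so, first remove the schools with $p_s=\bar p$. Then repeatedly combine a dear and a cheap school in the required proportion until one of them is used up.

Let $a_j$ and $b_j$ be the dear and cheap masses of $\mu^j$, and set $Q=\sum_j\mu^j(\mu^j)^\top/(a_j+b_j)$. This matrix is symmetric, its rows sum to $1$, and each row has mean cutoff $\bar p$. By the Cauchy--Schwarz inequality,
\[
\operatorname{tr}Q=\sum_j\frac{a_j^2+b_j^2}{a_j+b_j}=\frac N2+\frac12\sum_j\frac{(a_j-b_j)^2}{a_j+b_j}\ge\frac N2+\frac{(2k-N)^2}{2N}.
\]
The claim follows, since $|2k-N|\ge1$ when $N$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:half}]
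Fix $p$ and take $Q$ from Claim~\ref{cl:matrix} for $(p_1,\dots,p_N)$. Let the applicant follow a learning strategy attaining $F(\rho_N)$, made symmetric by a random relabeling of schools. Let $s^*$ maximize $\epsilon_s(h)$ over $s\ge1$, with ties broken uniformly. She then takes the lottery in row $s^*$ of $Q$, which costs $p\cdot q$. As $s^*$ is uniform and $Q$ is doubly stochastic, her school has distribution $q$.

Let $m=E[\max_{s\ge1}\epsilon_s(h)]\ge0$. By symmetry and zero means, $E[\epsilon_s(h)\mid s^*]$ equals $m$ for $s=s^*$ and $-m/(N-1)$ for every other school. Her expected idiosyncratic value is therefore
\[
\frac1N\sum_{s=1}^N\Big(Q_{ss}\,m-(1-Q_{ss})\frac m{N-1}\Big)=m\,\frac{\operatorname{tr}Q-1}{N-1}\ge\rho_Nm .
\]
Subtracting the learning cost gives $W(p)\ge F(\rho_N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:search}]
Fix $p$ and order schools $1,\dots,N$ by cutoff. Set aside the lowest $2k$ and the highest $2k$ as two reserves. Let $p^-$ and $p^+$ be their mean cutoffs, and let $R=p^+-p^-$. From the other schools form $J$ consecutive groups of size $k$, with $Jk\ge N-5k$. Let $l_j$ and $u_j$ be the lowest and highest cutoffs in group $j$, so that $\sum_j(u_j-l_j)\le R$.

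A randomly chosen mass $k/N$ of applicants searches group $j$ optimally and symmetrically, selecting a school $s$. If $u_j\ge(p^-+p^+)/2$, they search with score $l_j$. They then take a fair bet that gives $s$ with probability $1-\pi$ and a uniform school of the low reserve with probability $\pi$. Here $\pi=0$ if $p_s=l_j$, and otherwise
\[
\pi=\frac{p_s-l_j}{p_s-p^-}\le\frac{u_j-l_j}{u_j-p^-}\le\frac{2(u_j-l_j)}R .
\]
If $u_j<(p^-+p^+)/2$, they search with score $u_j$ and use the high reserve, with the same final bound on $\pi$. In total, a mass of at most $2k/N$ is diverted to the reserves, so no quota is exceeded. The remaining applicants do not learn; they receive the remaining seats, with scores equal to the cutoffs.

The assigned school has distribution $q$, and every final score equals its cutoff. The scores handed out at the start thus have mean $p\cdot q$ and can be produced by one fair bet. Hence
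\[
W(p)\ge(1-5k/N)F_k-2\sigma k/N\ge F_k-7\sigma k/N .
\]
Finally, $G\le F_N$, and $F_k$ is nondecreasing and bounded. Taking $k=\lfloor\sqrt N\rfloor$ gives the limit.
\end{proof}

\subsection{Proofs from Sections~\ref{sec:IA} and~\ref{sec:disc}}

\begin{proof}[Proof of Theorem~\ref{th:zero}]
For $1\le s<N$, let $\pi_s=q_s/(1-q_1-\dots-q_{s-1})\in(0,1)$. Choose $v_N>\sigma$ and then, going backwards, $v_s$ such that
\[
\min\{\pi_s,1-\pi_s\}\,v_s>v_{s+1}+\sigma .
\]
In every state, the applicant strictly ranks the schools $1,\dots,N,0$. It suffices to show that her school depends only on her lottery number. Conditional on that number, $\epsilon(h)$ is still a martingale with mean zero, so then $w\le0$.

In RSD she gets the best school available at her lottery number, as required. In IA, suppose that almost all applicants begin their lists with $1,\dots,s-1$, and let $s<N$. Condition on reaching round $s$, an event independent of the applicant's state. Suppose school $s$ is not filled in that round. Listing it next then yields common value $v_s$, while the average is at most $\pi_sv_s+v_{s+1}<v_s-\sigma$, so some applicants would deviate. Hence $s$ is filled in round $s$. Listing it next now yields expected common value at least $\pi_sv_s$, and any other list yields at most $v_{s+1}<\pi_sv_s-\sigma$. So almost all applicants list $s$ next. In the last round, applying to $N$ is strictly better than taking the outside option. By induction, almost all applicants submit the same list.
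\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
\emph{Existence.} Fix the strategies of the others. Because of the tie-breakers, the payoff from finishing in a given state with a given list is continuous in the final score. By backward induction, the value of each state is the concave envelope on $[0,n]$ of a continuous function of the score. It is continuous and is attained by a bet with at most two outcomes. Some best reply is therefore a pure plan that makes exactly one such bet before each learning action and before submitting the list. These plans form a compact metric space on which payoffs are jointly continuous. A game with finitely many players and these properties has a mixed equilibrium \citep{Glicksberg}. This is also an equilibrium of the unrestricted game.

\emph{The bound.} Fix an equilibrium. Let $z_i=y_i+\xi_i/n$, and let $K_s(z)$ be the number of applicants with $z_i\ge z$ who are assigned to $s$. Compare the serial dictatorship with and without applicant $i$. At every point in the order, the remaining seats are either the same, or the run without $i$ has exactly one more. Indeed, a later applicant chooses differently only by taking that extra seat, and she then frees at most one other. Thus adding $i$ raises $K_s(z)$ by $0$ or $1$.

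Consequently, $K_s(z)$ is a function of $n$ independent pairs (a value $z_i$ and a list), and changing one pair changes it by at most $1$. Such a function exceeds its mean by $a$ or more with probability at most $\exp(-2a^2/n)$ \citep{McDiarmid}.

Let $\underline q=\min_{s\ge1}q_s$ and $\delta=\sqrt{(\ln n)/n}\,/\underline q$. Equilibrium payoffs are nonnegative, so small $n$ can be absorbed into $C$. Assume then that $\delta\le1/2$ and $n\ge4/\underline q$. The function $E[K_s(z)]$ is continuous, nonincreasing and eventually zero. For $s\ge1$, let $p_s$ be the least $z\ge0$ with $E[K_s(z)]\le(1-\delta)nq_s$. Equality holds if $p_s>0$. Therefore
\[
(1-\delta)\,n\,p\cdot q=\sum_{s\ge1}p_sE[K_s(p_s)]\le E\sum_iz_i\le n+1 ,
\]
so that $p\cdot q\le\lambda$, where $\lambda=(1+1/n)/(1-\delta)\le4$. Moreover, $K_s(p_s)\ge nq_s$ has probability at most $n^{-2}$, and removing applicant $i$ cannot raise this count. If $i$ deviates, reaches a score of at least $p_s$ and lists $s$ first, she thus obtains $s$ with probability at least $1-n^{-2}$, whatever her own history.

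Let $i$ first bet on the scores $\lambda$ and $0$. If she loses, she takes the outside option. If she wins, she follows a plan attaining $U(v,p/\lambda)$ with all scores multiplied by $\lambda$. She needs no score above $\lambda/\underline q\le n$. Her payoff is at least
\[
\frac{v\cdot q+\Sl(v)}\lambda-\frac{\max_sv_s+\sigma}{n^2}.
\]
Since $1-1/\lambda\le\delta+1/n$ and $0\le v\cdot q+\Sl(v)\le\max_sv_s+\sigma$, the bound follows.
\end{proof}

\end{document}
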